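# Weighted type graphs with transport: termination of DPO and PBPO⁺ rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Endrullis and Overbeek prove termination of double-pushout (DPO) rewriting by weighing morphisms into a type graph. We strengthen their theorem in three ways. Rules may clone and delete parts of the context, as in PBPO⁺. Weights may be arbitrary elements of an ordered semiring. Weight may be moved between different colourings of the interface. The new theorem is strictly stronger already for DPO. We give a five-rule system that it proves terminating, although no rule can be removed by their theorem over any well-founded semiring, or by counting finitely many patterns. We also refute their conjecture on rules with an epimorphism $R\to L$, and handle the rule that motivated it.

## 1. Introduction

### Previous results

Weighted type graphs were introduced for DPO rewriting of multigraphs by Bruggink, König and Zantema [1], and extended to semirings together with Nolte [2]. The most general form is Theorem 6.12 of Endrullis and Overbeek [5], which we call the **EO theorem** and restate in Section 4. It covers DPO rules $L\leftarrow K\to R$ in arbitrary categories. It requires all weights to be at least $1$, and it compares $L$ with $R$ separately for each morphism from $K$ to the type graph. Qiu [12] studies the method with real weights.

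The other main weighing method counts occurrences of patterns. It was developed for PBPO⁺ by Overbeek and Endrullis [8], and in a variant for injective DPO rules by Qiu [13]. With finitely many patterns it gives a **polynomial measure**: a function from graphs to $\mathbb N$ bounded by a polynomial in the size of the graph.

Plump's criteria [10, 11] are of a different kind. They reduce termination to a property of forward closures, or to termination of subsystems.

Section 10 of [5] asks four questions:

- whether type graphs extend to PBPO⁺ and related frameworks;
- whether they can handle a certain unsharing rule $\tau$ of Plump;
- whether they can use negative application conditions;
- whether further semirings are useful.

The obstacle named for the first question is that the proofs depend on the universal property of pushouts. In addition, Open Question 7.10 of [5] conjectures that the EO theorem never applies to a rule admitting an epimorphism $e:R\to L$ with $l=er$.

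### New results

1. **Theorem 5** is a type graph termination theorem for a rule format that includes DPO and PBPO⁺. It contains the EO theorem (Corollary 6). For hypergraphs it can be applied by checking finitely many semiring inequalities (Section 5).
2. One two-node type graph over the dual numbers proves termination of $\tau$, of a cloning rule that has no decreasing polynomial measure, and of a rule that terminates only because of a negative application condition (Section 6).
3. The conjecture of [5] is false (Proposition 8). However, $\tau$ is beyond the EO theorem for every well-founded semiring and every choice of weighted elements (Theorem 9).
4. There is a DPO system that Theorem 5 proves terminating, but from which neither the EO theorem nor any polynomial measure can remove a single rule (Theorem 10).

We do not claim that Theorem 5 contains pattern counting. Our treatment of negative application conditions is limited to those that forbid edges at matched nodes.

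We use partial products [3] to handle pullbacks. Our simulations adapt the idea of probabilistic simulation [7]. Using dual numbers to turn products into sums is familiar from expectation semirings [4].

## 2. Rules and weights

### Rules

A **rule** in a category $\mathbf C$ consists of morphisms
$$l:K\to L,\qquad k:K\to E,\qquad p:E'\to E,\qquad r:K'\to R,$$
where $K'=K\times_E E'$, together with a class of **steps** $G\Rightarrow H$. A step is a diagram

$$
\begin{array}{ccccccc}
L&\xleftarrow{\ l\ }&K&\longleftarrow&K'&\xrightarrow{\ r\ }&R\\
{\scriptstyle m}\downarrow&\mathrm{PO}&{\scriptstyle u}\downarrow&\mathrm{PB}&\downarrow{\scriptstyle u'}&\mathrm{PO}&\downarrow\\
G&\xleftarrow{\ l'\ }&C&\longleftarrow&C'&\longrightarrow&H\\
&&{\scriptstyle\alpha}\downarrow&\mathrm{PB}&\downarrow&&\\
&&E&\xleftarrow{\ p\ }&E'&&
\end{array}
$$

with $\alpha u=k$ and $u'=u\times_E E'$. We call $u$ the **context** of the step. The class of steps is arbitrary, so it may express restrictions on matches. There are two main special cases.

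- **DPO** is the case $p=\mathrm{id}$. The bottom row may then be omitted. If it is, ignore the words "over $E$" below and read both $T\times E$ and $P$ as $T$. No limits are needed in this case.
- **PBPO⁺** [9] is the case $l=\mathrm{id}$ with $(m,\alpha)$ a strong match. Here $k$ is the context typing, and $p$ specifies what is cloned or deleted.

In quasitoposes with regular monic matching, PBPO⁺ encodes SqPO, AGREE and PBPO [9].

For sets of rules, $\mathcal R_1$ **terminates relative to** $\mathcal R_2$ if every $(\mathcal R_1\cup\mathcal R_2)$-derivation has finitely many $\mathcal R_1$-steps. The rules of $\mathcal R_1$ can then be **removed** from the termination problem.

### Weights

An **ordered semiring** is a commutative semiring $S$ with a preorder $\le$ and a relation ${<}\subseteq{\le}$ such that

- addition and multiplication are monotone for $\le$;
- no chain $a_0\ge a_1\ge\cdots$ has $a_i>a_{i+1}$ for infinitely many $i$.

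An element $c$ is **faithful** if $a<b$ implies $ca<cb$. Products of faithful elements, including $1$, are faithful.

Fix a set of objects called **probes**. An **element** of $G$ is a morphism from a probe to $G$. Write $\mathrm{El}(G)$ for the set of elements. For $j:D\to D'$, let $\mathrm{New}(j)$ be the set of elements of $D'$ that do not factor through $j$.

A **weighted object** is an object $Y$ with any function $w:\mathrm{El}(Y)\to S$. For $\varphi:D'\to Y$ put
$$w(\varphi)=\prod_{x\in \mathrm{El}(D')}w(\varphi x),\qquad w(\varphi\mid j)=\prod_{x\in \mathrm{New}(j)}w(\varphi x).$$
The factors on the right are weights of single elements.

Fix a weighted object $T$, the **type graph**. Morphisms into $T$ are called **colourings**. Define
$$Z(G)=\sum_{\varphi:G\to T}w(\varphi).$$
For colourings $t$ of $K$ and $t'$ of $K'$, define
$$Z_L(t)=\sum_{\varphi l=t}w(\varphi),\qquad Z_R(t')=\sum_{\psi r=t'}w(\psi).$$

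As in [5], everything is assumed finitary. Hom-sets out of probes and into weighted objects are finite, and each product of weights has finitely many factors different from $1$.

The left square of a step is **exact** if the map
$$\mathrm{El}(L)\sqcup\mathrm{New}(u)\longrightarrow\mathrm{El}(G)$$
induced by $m$ and $l'$ is bijective. It is **covering** if this map is surjective. The same terms apply to the right square.

A rule is **admissible** if, in each of its steps,

- the left square is exact; and
- the right square is exact, or it is covering and all weights of $T$ are $\ge1$.

For a step, define the context sums
$$A(t)=\sum_{\varphi:C\to T,\ \varphi u=t}w(\varphi\mid u),\qquad
B(t')=\sum_{\psi:C'\to T,\ \psi u'=t'}w(\psi\mid u').$$
The following decomposition is that of [2, 5].

**Lemma 1.** For every step of an admissible rule,
$$Z(G)=\sum_t A(t)Z_L(t),\qquad Z(H)\le\sum_{t'}B(t')Z_R(t').$$

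*Proof.* By the pushout property, colourings of $G$ correspond to pairs of colourings $\varphi_L$ of $L$ and $\varphi_C$ of $C$ that agree on $K$. By exactness, such a colouring has weight $w(\varphi_L)\,w(\varphi_C\mid u)$. Summing, and grouping by the restriction to $K$, gives the equality.

The same argument applies to $H$. If its square is only covering, the corresponding product has additional factors. Each of them is $\ge1$, which gives the inequality. ∎

## 3. Comparing contexts

For DPO we have $A=B$, and the EO theorem compares the two sums of Lemma 1 term by term. We now give a condition on the rule that guarantees $B(t')\le A(t)$ in every step, even when $t'\ne t$ or $C'\neq C$.

### Eliminating the pullback

A **partial product** of $T$ and $p$ is an object $\pi:P\to E$ over $E$ with a morphism $\mathrm{ev}:P\times_EE'\to T$ having the following property. For every $C$ over $E$, the assignment
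$$\chi\longmapsto\chi^\flat=\mathrm{ev}\circ(\chi\times_EE')$$
is a bijection from morphisms $C\to P$ over $E$ to colourings of $C\times_EE'$.

We assume that $P$ and $T\times E$ exist. They exist in every quasitopos, where $P=\Pi_p(T\times E')$ and $\Pi_p$ is right adjoint to pullback along $p$.

Give $T\times E$ the weights of its first component. For an element $y:X\to P$ put
$$w(y)=\prod_{e':X\to E',\ pe'=\pi y}w(\mathrm{ev}\langle y,e'\rangle).$$
For a colouring $t'$ of $K'$, let $\widehat{t'}:K\to P$ be the morphism over $E$ with $(\widehat{t'})^\flat=t'$.

For a weighted object $Y$ over $E$ and a morphism $y_0:K\to Y$ over $E$, write
$$Z_Y(u,y_0)=\sum_{y:C\to Y\text{ over }E,\ yu=y_0}w(y\mid u).$$

**Lemma 2.** In every step, $A(t)=Z_{T\times E}(u,\langle t,k\rangle)$ and $B(t')=Z_P(u,\widehat{t'})$.

*Proof.* The first equality is immediate.

For the second, note that $(\chi u)^\flat=\chi^\flat u'$. Hence $\chi\mapsto\chi^\flat$ is a bijection between the index sets of the two sums. It remains to compare weights.

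The elements of $C'$ are the pairs $\langle x,e'\rangle$ with $x\in\mathrm{El}(C)$ and $\alpha x=pe'$. If such a pair factors through $u'$, then $x$ factors through $u$. Conversely, suppose $x=ux_0$. Then $kx_0=pe'$, so $\langle x_0,e'\rangle$ is an element of $K'$, and $u'$ maps it to $\langle x,e'\rangle$. Therefore
$$w(\chi^\flat\mid u')=\prod_{x\in\mathrm{New}(u)}\ \prod_{pe'=\alpha x}w(\mathrm{ev}\langle\chi x,e'\rangle)=w(\chi\mid u).\qquad∎$$

Both context sums are now weighted counts of morphisms out of the same object $C$.

### Simulations

In this subsection all objects and morphisms are over $E$.

A class $\mathcal J$ of morphisms, called **cells**, is a **cell system** for a rule if the context $u$ of every step factors as
$$K=C_0\to C_1\to\dots\to C_n=C$$
in such a way that

- each $C_{i-1}\to C_i$ is a pushout of a cell $j_i:D_i\to D_i'$; and
- the resulting morphisms $D_i'\to C$ induce a bijection $\bigsqcup_i\mathrm{New}(j_i)\to\mathrm{New}(u)$.

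For graphs, the natural cells add one node or one edge. Every rule has the trivial cell system consisting of its contexts. Fix a cell system for each rule.

Let $g:Q\to Y$ be a morphism between weighted objects. Call $g$ **light** if, for every cell $j:D\to D'$ and all $q:D\to Q$ and $y:D'\to Y$ with $gq=yj$,
$$\sum_{d:D'\to Q,\ dj=q,\ gd=y}w(d\mid j)\ \le\ w(y\mid j).\tag{1}$$
Call $g$ **heavy** if the same holds with $\ge$.

**Lemma 3.** Let $u$ be the context of a step and let $q:K\to Q$. If $g$ is light, then $Z_Q(u,q)\le Z_Y(u,gq)$. If $g$ is heavy, the reverse inequality holds.

*Proof.* Suppose $g$ is light, and fix $y:C\to Y$ with $yu=gq$. Let $\mathcal D_i$ be the set of morphisms $d:C_i\to Q$ that extend $q$ and satisfy $gd=y|_{C_i}$. Put
$$\Lambda_i=\sum_{d\in\mathcal D_i}\ \prod_{h\le i}w(d|_{D_h'}\mid j_h),$$
so that $\Lambda_0=1$.

Fix $d\in\mathcal D_{i-1}$. By the pushout property, its extensions in $\mathcal D_i$ correspond to the morphisms $D_i'\to Q$ that extend $d|_{D_i}$ and lift $y|_{D_i'}$. Thus (1) gives
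$$\Lambda_i\le\Lambda_{i-1}\,w(y|_{D_i'}\mid j_i).$$
By induction and the bijection on new elements,
$$\sum_{du=q,\ gd=y}w(d\mid u)=\Lambda_n\le w(y\mid u).$$
Now sum over $y$. For heavy $g$, reverse every inequality. ∎

**Definition.** We say that $t$ **simulates** $t'$, and write $t'\sqsubseteq t$, if there are a weighted object $Q$ and morphisms
$$P\xleftarrow{\ g\ }Q\xrightarrow{\ h\ }T\times E,\qquad q:K\to Q,$$
such that $g$ is heavy, $h$ is light, $gq=\widehat{t'}$ and $hq=\langle t,k\rangle$.

For DPO rules, $t\sqsubseteq t$ always holds: take $g$ and $h$ to be identities.

**Proposition 4.** If $t'\sqsubseteq t$, then $B(t')\le A(t)$ in every step.

*Proof.* By Lemmas 2 and 3,
$$B(t')=Z_P(u,gq)\le Z_Q(u,q)\le Z_{T\times E}(u,hq)=A(t).\qquad∎$$

## 4. The termination theorem

A **transport** for a rule is a matrix $F(t',t)$ over $S$, indexed by the colourings of $K'$ and $K$, such that

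- **(T1)** $F(t',t)\ne0$ only if $t'\sqsubseteq t$;
- **(T2)** $Z_R(t')\le\sum_tF(t',t)$ for all $t'$;
- **(T3)** the **load** $F(t):=\sum_{t'}F(t',t)$ satisfies $F(t)\le Z_L(t)$ for all $t$.

A colouring $t_0$ of $K$ is an **anchor** if every step admits a colouring $\varphi$ of $C$ with $\varphi u=t_0$ and $w(\varphi\mid u)$ faithful.

A transport is **strict** if $F(t_0)<Z_L(t_0)$ for some anchor $t_0$ and one of the following holds.

- **(a)** In $S$, the relations $a<a'$ and $b\le b'$ imply $a+b<a'+b'$.
- **(b)** In $S$, the relations $a<a'$ and $b<b'$ imply $a+b<a'+b'$. Moreover, all weights of $T$ are faithful, and every $t$ satisfies $F(t)<Z_L(t)$ or $F(t)=Z_L(t)=0$.

**Theorem 5 (main theorem).** Let $T$ be a weighted object over an ordered semiring, and let $\mathcal R_1,\mathcal R_2$ be sets of admissible rules. Suppose that every rule of $\mathcal R_2$ has a transport and every rule of $\mathcal R_1$ has a strict transport. Then $\mathcal R_1$ terminates relative to $\mathcal R_2$.

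*Proof.* Consider a step $G\Rightarrow H$. Lemma 1 and (T2), followed by (T1) and Proposition 4, give
$$Z(H)\le\sum_{t',t}B(t')F(t',t)\le\sum_tA(t)F(t).$$
By (T3) and Lemma 1,
$$\sum_tA(t)F(t)=\sum_{\varphi:C\to T}w(\varphi\mid u)F(\varphi u)\ \le\ \sum_{\varphi:C\to T}w(\varphi\mid u)Z_L(\varphi u)=Z(G).\tag{2}$$

Suppose the transport is strict. The anchor provides a $\varphi$ whose two terms in (2) are related by $<$. In case (a), all other pairs of terms are related by $\le$. In case (b), each other pair is related by $<$ or consists of two zeros. In both cases the inequality in (2) is strict.

A derivation with infinitely many $\mathcal R_1$-steps would therefore give a descending chain in $S$ with infinitely many strict steps. ∎

### The EO theorem is a special case

We restate the EO theorem in our notation. Its probes are the domains of the weighted elements, and unweighted elements get weight $1$.

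It uses a commutative *well-founded semiring*. We need only these consequences of that definition:

- the order $\le$ is reflexive and contains $<$, and the chain condition of Section 2 holds;
- addition is monotone for $\le$ and satisfies the implication in (b);
- multiplication by any $c$ with $1\le c\ne0$ preserves both $\le$ and $<$.

The nonnegative real arithmetic, tropical and arctic semirings qualify when $<$ means a gap of at least a fixed $\delta>0$.

All weights must satisfy $1\le w\ne0$. Left squares must be *weighable*, which means:

- **(W1)** every element of $G$ factors through $m$ or $l'$;
- **(W2)** if $x\in\mathrm{El}(C)$ and $l'x$ factors through $m$, then $x$ factors through $u$;
- **(W3)** $m$ is injective on $\mathrm{El}(L)$, and $l'$ is injective on $\mathrm{New}(u)$.

Right squares must satisfy the analogue of (W1).

Every rule must satisfy $Z_L(t)\ge Z_R(t)$ for all $t$. Every rule of $\mathcal R_1$ must also have a *context closure*, that is, a colouring $\nu$ of $L$ that extends along every match. It must further be one of the following:

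- *closure decreasing*: (a) holds and $Z_L(\nu l)>Z_R(\nu l)$;
- *uniformly decreasing*: every $t$ either satisfies $Z_L(t)>Z_R(t)$ or extends to neither $L$ nor $R$.

The conclusion is that $\mathcal R_1$ terminates relative to $\mathcal R_2$.

**Corollary 6.** The hypotheses of the EO theorem imply those of Theorem 5.

*Proof.* Call a product of weights a *monomial*, and restrict to the subsemiring of finite sums of monomials. Multiplication by a monomial preserves $\le$ and $<$. By distributivity, multiplication by a sum of monomials preserves $\le$. So the subsemiring is an ordered semiring in which all monomials are faithful.

By (W1), both squares are covering, since an element $l'ux$ equals $mlx$, and likewise on the right. By (W2) and (W3), the left square is exact. So the rules are admissible.

Use the **diagonal transport**: $F(t,t)=Z_R(t)$, with all other entries $0$. If $\beta:G\to T$ extends a context closure $\nu$, then $\beta l'$ extends $\nu l$. Hence $\nu l$ is an anchor. Closure decreasing rules fall under (a). Uniformly decreasing rules fall under (b), and the inequality at $\nu l$ is strict because $\nu l$ extends to $L$. ∎

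## 5. A finite test for hypergraphs

From now on, "graph" means a finite hypergraph whose edges are labelled from a finite ranked alphabet. The probes are the single node and, for each label, the single edge with distinct ends. Elements are then just nodes and edges.

Assume that all contexts $u$ are injective. This includes PBPO⁺ with injective matches, and DPO with $l$ and $m$ injective. Then $u'$ is injective too. Pushouts are computed separately on nodes and edges, so both squares are exact. **Every such rule is admissible.**

Let $T$ be **complete**, with exactly one edge for each label $\lambda$ and each tuple $\bar v$ of nodes of the right length. Write $w_\lambda(\bar v)$ for the weight of that edge. Colourings are then simply maps into the node set $V$ of $T$. Any type graph can be completed without changing $Z$: merge parallel edges, adding their weights, and give missing edges weight $0$.

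The partial product has the following description.

- Its nodes over a node $n$ of $E$ form the set $P_n$ of functions $a:p^{-1}(n)\to V$. Such a node has weight $w(a)=\prod_{n'\in p^{-1}(n)}w(a(n'))$.
- Let $e$ be an edge of $E$ with label $\lambda$ and ends $n_1,\dots,n_d$. There is exactly one edge over $e$ for each tuple of nodes $a_i\in P_{n_i}$. Its weight is
$$w_e(a_1,\dots,a_d)=\prod_{e'\in p^{-1}(e)}w_\lambda\big(a_1(e'_1),\dots,a_d(e'_d)\big),$$
where $e_i'$ is the $i$-th end of $e'$.

Indeed, a morphism $C\to P$ over $E$ chooses one colour for each copy of each node of $C$, and this is exactly a colouring of $C'$.

Choose a set of nodes and edges of $E$, called **context types**, that contains $\alpha(\mathrm{New}(u))$ for every step.

**Proposition 7.** Fix $t'$ and $t$. Suppose that for each context node type $n$ there is a function $\kappa_n:P_n\times V\to S$ such that, for all $a$ and $v$,
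$$w(a)\le\sum_{v_1}\kappa_n(a,v_1),\qquad\sum_{a_1}\kappa_n(a_1,v)\le w(v).\tag{3}$$
Define the *states* over a node $n$ of $E$ to be

- the pairs $(a,v)$ with $\kappa_n(a,v)\ne0$, if $n$ is a context type; and
- one further pair $(\widehat{t'}(x),t(x))$ for each node $x$ of $K$ with $k(x)=n$.

Suppose that for every context edge type $e$, with label $\lambda$, and all states $(a_i,v_i)$ over its ends,
$$w_e(a_1,\dots,a_d)\le w_\lambda(v_1,\dots,v_d).\tag{4}$$
Then $t'\sqsubseteq t$, for the cells that add one node or one edge of a context type.

*Proof.* These cells form a cell system: first add the new nodes, then the new edges.

Let the nodes of $Q$ be the states. States of the first kind have weight $\kappa_n(a,v)$, and those of the second kind have weight $0$. Give $Q$ one edge over each edge $e$ of $E$ for each tuple of states over its ends, with weight $w_e(\bar a)$. Let $g$ and $h$ be the two projections, and let $q$ send each node of $K$ to its own state.

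For node cells, heaviness of $g$ and lightness of $h$ are the two inequalities (3). For edge cells, the sum in (1) has exactly one term. The condition is then an equality for $g$, and it is (4) for $h$. ∎

Anchors also have a finite test. A colouring $t$ is an anchor if $T$ has a node $*$ of faithful weight such that all edges with ends in $\{*\}\cup t(K)$ have faithful weights. To see this, colour every new node $*$.

**A convenient case.** Let $K^+$ be $K$ together with one new node $c$ and one new *context edge* for each label and each tuple of nodes, $c$ included. Every injective context has a canonical typing in $E=K^+$, which sends new nodes to $c$ and new edges to context edges.

If $c$ has exactly one preimage under $p$, take $\kappa_c(v,v)=w(v)$, with all other values $0$. Proposition 7 becomes:

> $(\star)$ We have $t'\sqsubseteq t$ if, for every context edge that can occur and every colouring of its ends outside $K$, the product of the weights of its copies under $t'$ is at most its weight under $t$.

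## 6. Three applications of the dual numbers

Let $\mathbb D=\mathbb N[\varepsilon]/(\varepsilon^2)$, with $\le$ defined coefficientwise. Put $a+b\varepsilon<a'+b'\varepsilon$ if $a\le a'$ and $b<b'$. This is an ordered semiring satisfying (a). Every element with a positive constant term is faithful. The EO theorem does not allow $\varepsilon$ as a weight here, because $\varepsilon\not\ge1$.

Let $\mathsf s$ be a binary label. Write $\deg v$ for the number of $\mathsf s$-edges entering $v$. Let $T_2$ be the complete type graph with nodes $*$ and $\bullet$, of weights $1$ and $\varepsilon$. The $\mathsf s$-edges into $\bullet$ have weight $3$, and all other edges have weight $1$. Then
$$Z(G)=1+\varepsilon\sum_{v\in G}3^{\deg v}.$$

Write $t_*$ for the constant colouring $*$, and $t_v$ for the colouring in which only $v$ is $\bullet$. Colourings that use $\bullet$ twice have weight $0$ and can be ignored. Every colouring of $K$ is an anchor.

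### 6.1 Plump's unsharing rule

Let $\mathsf o$ be a unary label (written $0$ in [5, Example 7.9]). The DPO rule $\tau$ is defined as follows.

- $K_\tau$ has nodes $x,y,z$, an $\mathsf s$-edge $x\to z$, and an edge $\mathsf o(z)$.
- $L_\tau$ adds an $\mathsf s$-edge $y\to z$.
- $R_\tau$ instead adds a node $\bar z$, an $\mathsf s$-edge $y\to\bar z$, and an edge $\mathsf o(\bar z)$.

Its termination is known from sums of squared degrees [11] and from pattern counting [8]. No type graph proof was found in [5].

For injective matches the weights are:

| | $t_*$ | $t_z$ | $t_v$, $v\ne z$ |
|---|---|---|---|
| $Z_L$ | $1$ | $9\varepsilon$ | $\varepsilon$ |
| $Z_R$ | $1+3\varepsilon$ | $3\varepsilon$ | $\varepsilon$ |

The term-by-term comparison fails at $t_*$. But recolouring a node from $*$ to $\bullet$ lowers no edge weight, so $t_*\sqsubseteq t_z$ by $(\star)$. Put
$$F(t_*,t_*)=1,\qquad F(t_*,t_z)=3\varepsilon,$$
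and use the diagonal transport in the other rows. The load at $t_z$ is $6\varepsilon<9\varepsilon$, and every other load equals $Z_L$. This transport is strict.

Now allow unrestricted matches, as [5] does. The deleted edge cannot be identified with another edge, and the two preserved edges have different labels. So a match can only identify nodes. Each step is thus an injective step of one of the five rules obtained by identifying some of $x,y,z$ in $L_\tau$, $K_\tau$ and $R_\tau$ (the quotient construction of [6]).

In all five rules, $\deg z$ drops from $2$ to $1$, the new node has degree $1$, and all other nodes have degree $0$. The table and the transport are therefore unchanged. By Theorem 5, $\tau$ terminates under unrestricted matching.

### 6.2 A cloning rule

Use only the label $\mathsf s$. Define a PBPO⁺ rule with $L=K=(y\to z)$ and $E=K^+$. Obtain $E'$ from $E$ by deleting the edge of $K$ and adding a node $z'$, with one edge into $z'$ from each of $y,z,c$. The morphism $p$ sends $z'$ to $z$ and the three added edges to the corresponding context edges. Then $K'$ is the discrete graph on $y,z,z'$. Let $r=\mathrm{id}$.

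A step deletes one non-loop edge into $z$ and creates a node $z'$ with a copy of every remaining edge into $z$.

For a colouring $t'$ that uses $\bullet$ at most once, define $f(t')$ as follows. It agrees with $t'$ on $y$, and it colours $z$ with $\bullet$ exactly when $t'$ colours $z$ or $z'$ with $\bullet$. Condition $(\star)$ holds with equality, so $t'\sqsubseteq f(t')$.

Put $F(t',f(t'))=Z_R(t')$, with all other entries $0$. The loads at $t_*,t_y,t_z$ are $1,\varepsilon,2\varepsilon$. The corresponding values of $Z_L$ are $1,\varepsilon,3\varepsilon$. The transport is strict, so the rule terminates.

Starting from $n$ parallel edges $y\to z$, each step replaces a node of degree $d\geq1$ by two nodes of degree $d-1$. This gives a derivation of length $2^n-1$, so no polynomial measure decreases under this rule. Moreover, one step can add arbitrarily many edges, so no finite DPO system has the same rewrite relation.

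### 6.3 A negative application condition

Consider the DPO rule with nodes $x,y,z,v$ and injective matching that keeps an $\mathsf s$-edge $x\to z$ and replaces $y\to z$ by $y\to v$. It loops on the graph with edges $x\to z$, $y\to z$, $x\to v$.

Add the condition that $v$ has no incoming $\mathsf s$-edge. Such context edges then cannot occur, and $(\star)$ gives $t_v\sqsubseteq t_z$. Put $F(t_v,t_z)=Z_R(t_v)=3\varepsilon$ as the only nonzero entry of its row, and use the diagonal transport in the other rows.

The load at $t_z$ is $6\varepsilon<9\varepsilon$, the load at $t_v$ is $0$, and all other loads equal $Z_L$. So the conditional rule terminates.

## 7. Separation from earlier methods

### 7.1 The epimorphism conjecture

**Proposition 8.** The EO theorem proves termination of a rule that admits an epimorphism $e:R\to L$ with $l=er$. So the conjecture in [5, Open Question 7.10] is false.

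*Proof.* Work with unlabelled directed multigraphs. Let $K$ be a node $x$, let $L$ add a loop at $x$, and let $R$ instead add an edge from $x$ to a new node. Collapsing that edge to a loop gives $e$.

Use the tropical semiring $(\mathbb N\cup\{\infty\},\min,+)$. Let $T$ have nodes $a,b$, a loop at $a$ of weight $1\in\mathbb N$, and an edge $a\to b$ of weight $0\in\mathbb N$. Nodes are unweighted.

All morphisms in a step are injective, so (W1)–(W3) hold. The map from $L$ onto the loop is a context closure. For $x\mapsto a$ we have $Z_L=1>0=\min(1,0)=Z_R$. The colouring $x\mapsto b$ extends to neither side. The rule is therefore uniformly decreasing. ∎

### 7.2 An obstruction for all well-founded semirings

The rule that motivated the conjecture is nevertheless beyond the EO theorem. For $n\ge1$ and a graph $W$, let $\tau_{n,W}$ be the disjoint union of $n$ copies of $\tau$, with a disjoint copy of $W$ added to the right-hand side.

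**Theorem 9.** Let $\mathcal R$ be a set of DPO rules on graphs whose steps include all those with an injective match. Suppose that $\tau_{n,W}\in\mathcal R$ and that some derivation $W\Rightarrow^*W'$ uses every other rule of $\mathcal R$. Then the EO theorem cannot remove any rule from $\mathcal R$, whatever the well-founded semiring, the type graph and the probes.

In particular, taking $n=1$ and $W=\varnothing$, it cannot prove termination of $\tau$.

*Proof.* Suppose its hypotheses hold for $\mathcal R=\mathcal R_1\cup\mathcal R_2$ with $\mathcal R_1\ne\varnothing$. In this proof the probes are arbitrary, and $T$ need not be complete.

Write $a\gg b$ if there is a finite descending chain from $a$ to $b$ with at least one strict step. There is no infinite $\gg$-chain. Multiplication by a nonempty sum of monomials preserves $\ge$ and $>$, and hence $\gg$. Positive integers $1+\dots+1$ are such sums.

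Some rule $\rho$ has a context closure, and $L_\rho\to L_\rho+D$ is a match for every graph $D$. Hence every graph has a colouring.

Write $L\leftarrow K\to R$ for $\tau_{n,W}$. Let $e_i:y_i\to z_i$ be its deleted edges and $\bar e_i:y_i\to\bar z_i$ their replacements. Fix a colouring $\nu$ of $L$, taken to be the given context closure if $\tau_{n,W}\in\mathcal R_1$.

*Step 1: a probe $X$ containing a non-loop $\mathsf s$-edge $\xi$ consists of $\xi$ and its ends.*

Glue $X$ to $L$ by identifying $\xi$ with $e_1$, and call the result $G$. Both $L$ and $X$ embed in $G$. The rule deletes no nodes, so $L\to G$ is the match of a step. The embedding of $X$ hits a deleted edge, so it does not factor through $C$. By (W1) it factors through $L$. Since $X$ meets $L$ only in $\xi$ and its ends, the claim follows.

*Step 2: the weights of the two sides.*

For an $\mathsf s$-edge $e$ of $T$, let $\omega(e)$ be the product of the weights of the elements that map a single non-loop $\mathsf s$-edge to $e$. Let $\theta$ be the weight of the element $\varnothing\to T$ if the empty graph is a probe, and let $\theta=1$ otherwise.

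An element of $L$ that does not factor through $K$ hits some $e_i$. Its domain therefore contains a non-loop $\mathsf s$-edge. By Step 1, every colouring $\varphi$ of $L$ satisfies
$$w(\varphi)=w(\varphi l)\prod_i\omega(\varphi e_i).\tag{5}$$

Among the elements of $R$ are those of $K$, the single-edge elements on the $\bar e_i$, and those of $W$. These three families overlap only in the element with empty domain, if there is one. All weights are $\ge1$, so every colouring $\psi$ of $R$ satisfies
$$\theta\,w(\psi)\ge w(\psi r)\,w(\psi|_W)\prod_i\omega(\psi\bar e_i).\tag{6}$$

*Step 3: summing over the colours of the $z_i$.*

Let $v_i=\nu(y_i)$. Let $U$ be the set of tuples $a=(a_1,\dots,a_n)$ of $\mathsf o$-edges of $T$ such that, for each $i$, there is an $\mathsf s$-edge from $v_i$ to the node $|a_i|$ carrying $a_i$. This set is finite, and it contains the tuple $a^0$ given by $\nu$. For $a\in U$ put
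$$\sigma_a=\prod_i\ \sum_{e:\,v_i\to|a_i|}\omega(e),$$
where the sums range over $\mathsf s$-edges.

For each $a\in U$ choose a colouring $t_a$ of $K$ that sends $y_i$ to $v_i$ and $\mathsf o(z_i)$ to $a_i$. One exists, because $x_i$ can be sent to $v_i$. Choose $t_{a^0}=\nu l$.

An extension of $t_a$ to $L$ consists of $\mathsf s$-edges $v_i\to|a_i|$. An extension to $R$ consists of a tuple $b\in U$, $\mathsf s$-edges $v_i\to|b_i|$, and a colouring of $W$. By (5) and (6),
$$Z_L(t_a)=w(t_a)\sigma_a,\qquad \theta Z_R(t_a)\ge w(t_a)\,Z(W)\sum_{b\in U}\sigma_b.$$

Put
$$\sigma=\Big(\prod_{a\in U}w(t_a)\Big)\sum_{b\in U}\sigma_b,$$
which is a nonempty sum of monomials. Multiply the hypothesis $Z_L(t_a)\ge Z_R(t_a)$ by $\theta\prod_{b\ne a}w(t_b)$, and sum over $a\in U$. This gives
$$\theta\sigma\ \ge\ |U|\,\sigma\,Z(W).\tag{7}$$

If $\tau_{n,W}\in\mathcal R_1$, then (7) holds with $\gg$. In the uniformly decreasing case, every summed inequality is strict, because each $t_a$ extends to $L$. In the closure decreasing case, the inequality for $a^0$ is strict and (a) applies.

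*Step 4: infinite descent.*

The graph $W'$ has $N'\ge1$ colourings, each of weight at least $\theta$. By Corollary 6 and the proof of Theorem 5,
$$Z(W)\ge Z(W')\ge N'\theta.\tag{8}$$
If some rule other than $\tau_{n,W}$ lies in $\mathcal R_1$, then $Z(W)\gg Z(W')$.

So at least one of (7) and (8) holds with $\gg$. Together they give $\theta\sigma\gg N\theta\sigma$, where $N=|U|N'\ge1$. Multiplying by powers of $N$ yields
$$\theta\sigma\gg N\theta\sigma\gg N^2\theta\sigma\gg\cdots,$$
a contradiction. ∎

### 7.3 A DPO system beyond both methods

We couple $\tau$ with a binary counter. The counter and its matrices are adapted from the counter examples of [2] and [5, Example 7.7].

Add a unary label $\mathsf b$ and binary labels $\mathsf0,\mathsf1,\mathsf2$, where $\mathsf2$ represents a carry. A word of digits denotes a directed path. A prefix $\mathsf b$ marks its first node, and a suffix $\mathsf o$ marks its last node.

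Let $W=\mathsf{b00o}$. The system $\mathcal S$ uses injective matching and has five rules:
$$
\begin{aligned}
\rho_1&:\ \mathsf{b0}\to\mathsf{b1}+L_\tau, &\qquad \rho_2&:\ \mathsf{b1}\to\mathsf{b2},\\
\rho_3&:\ \mathsf{20}\to\mathsf{01}, & \rho_4&:\ \mathsf{21}\to\mathsf{02},\\
\rho_5&=\tau_{28,W}.
\end{aligned}
$$
Here $+$ is disjoint union. The interface of $\rho_1$ and $\rho_2$ is the last node of the path. The interface of $\rho_3$ and $\rho_4$ consists of both end nodes.

**Theorem 10.**

1. One application of Theorem 5 proves that $\mathcal S$ terminates on all graphs.
2. The EO theorem cannot remove any rule of $\mathcal S$.
3. No polynomial measure is non-increasing for all rules of $\mathcal S$ and decreasing for one of them.

Hence no sequence of rule removals by the EO theorem and by polynomial measures proves termination of $\mathcal S$.

*Proof of 2.* The derivation
$$\mathsf{b00o}\Rightarrow\mathsf{b10o}\Rightarrow\mathsf{b20o}\Rightarrow\mathsf{b01o}\Rightarrow\mathsf{b11o}\Rightarrow\mathsf{b21o}\Rightarrow\mathsf{b02o},$$
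shown without the created copies of $L_\tau$, uses $\rho_1,\dots,\rho_4$. Apply Theorem 9.

*Proof of 3.* Start from $\mathsf b\mathsf0^n$ and count in binary from $0$ to $2^n-1$, least significant digit first. An even number is incremented by $\rho_1$. An odd number is incremented by $\rho_2$, then zero or more applications of $\rho_4$, then $\rho_3$.

This uses $\rho_1$ exactly $2^{n-1}$ times, each of $\rho_2$ and $\rho_3$ exactly $2^{n-1}-1$ times, and $\rho_4$ at least $2^{n-2}-1$ times. The created copies of $L_\tau$ then allow $\lfloor2^{n-1}/28\rfloor$ applications of $\rho_5$.

Thus every rule is used $\Omega(2^n)$ times in one derivation from a graph of size $O(n)$. A measure as in the statement would have value $\Omega(2^n)$ on that graph.

*Proof of 1.* Use the complete type graph over $\mathbb D$ with nodes $*,\bullet,\circ$, of weights $1,\varepsilon,1+\varepsilon$. Its edge weights are as follows.

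- Edges labelled $\mathsf s$ or $\mathsf o$ have weight $0$ if they touch $\circ$. Otherwise they have their weights from $T_2$.
- The $\mathsf b$-edge has weight $13\varepsilon$ at $\circ$, and weight $1$ elsewhere.
- Edges labelled with the digit $i$ have the weights given by $(1+i\varepsilon)M_i$, where
$$M_i=\begin{pmatrix}2&2-i\\0&1\end{pmatrix}.$$

The rows of $M_i$ are sources and its columns are targets. The first index stands for the class $\{\circ\}$ and the second for the class $\{*,\bullet\}$. Each class has total node weight $1+\varepsilon$. We will use
$$M_iM_j=\begin{pmatrix}4&6-i-2j\\0&1\end{pmatrix}.$$
By the test in Section 5, every colouring with values in $\{*,\bullet\}$ is an anchor.

*Rules $\rho_3$ and $\rho_4$.* For a colouring $t$ of its ends, the path $ij$ has total weight
$$w(t)\,(1+\varepsilon)\,(1+(i+j)\varepsilon)\,(M_iM_j)_t,$$
where $(M_iM_j)_t$ is the entry selected by $t$. Both rules preserve $i+2j$ and lower $i+j$ by one. So the diagonal matrix is a transport, and it is strict at $t_*$.

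*Rules $\rho_1$ and $\rho_2$.* When its last node is coloured $*$, $\bullet$ or $\circ$, the graph $\mathsf bi$ has total weight
$$1+(27-12i)\varepsilon,\qquad\varepsilon,\qquad26\varepsilon,$$
respectively. The extra component of $\rho_1$ contributes the factor $Z(L_\tau)=1+11\varepsilon$.

For both rules, the two sides therefore agree at $\bullet$ and at $\circ$. At $*$ we get
$$1+27\varepsilon>1+26\varepsilon\quad\text{for }\rho_1,\qquad 1+15\varepsilon>1+3\varepsilon\quad\text{for }\rho_2.$$
So the diagonal transports are strict.

*Rule $\rho_5$.* We have
$$Z(W)=(1+\varepsilon)^3(1+13\cdot6\,\varepsilon)=1+81\varepsilon.$$
Colourings of $K$ that use $\circ$, or that use $\bullet$ twice, give $Z_L=Z_R=0$. The remaining weights are:

| | $t_*$ | $t_{z_i}$ | $t_{x_i}$, $t_{y_i}$ |
|---|---|---|---|
| $Z_L$ | $1$ | $9\varepsilon$ | $\varepsilon$ |
| $Z_R$ | $(1+3\varepsilon)^{28}Z(W)=1+165\varepsilon$ | $3\varepsilon$ | $\varepsilon$ |

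Recolouring $*$ as $\bullet$ again lowers no edge weight, so $t_*\sqsubseteq t_{z_i}$ for all $i$. Put
$$F(t_*,t_*)=1,\qquad F(t_*,t_{z_1})=3\varepsilon,\qquad F(t_*,t_{z_i})=6\varepsilon\quad(2\le i\le28),$$
and use the diagonal transport in the other rows.

Since $3+27\cdot6=165$, condition (T2) holds. The load at $t_{z_1}$ is $6\varepsilon<9\varepsilon$, and every other load equals $Z_L$. This transport is strict.

All five rules have strict transports, so Theorem 5 applies with $\mathcal R_1=\mathcal S$ and $\mathcal R_2=\varnothing$. ∎
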